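# Richardson dispersion and anomalous dissipation at every Kubo number

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fefferman and Mayboroda proved Richardson's law and anomalous dissipation for a random velocity field in which small eddies are carried by large ones. They need a small Kubo number and a monotonicity condition on the eddy profile, and their two bounds differ by a power of the Kubo number. We prove both phenomena for the same field at every Kubo number and without the monotonicity condition, provided that arbitrarily small nonzero eddy coefficients can occur. At small Kubo number this proviso is not needed. With molecular diffusion, we bound the density of the pair separation and the Hilbert–Schmidt norm of the scalar solution operator, uniformly in the diffusivity. We also close the gap between the two bounds of Fefferman and Mayboroda.

## 1. Introduction

### The model

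We use the model of [FM]. Fix $d\ge2$, $\alpha\in(0,1)$, $\beta=1-\alpha$ and a Kubo number $\kappa>0$. Let $\psi\in C_c^4(\mathbb R^d)$ be radial, nonzero and supported in $\overline B(0,R_\psi)$. For $\nu=(p,q)$ with $p<q$, put $W^\nu=(e_qe_p^{\mathsf T}-e_pe_q^{\mathsf T})\nabla\psi$. These fields are odd and divergence-free. Let
$$\ell_j=2^{-j},\qquad \tau_j=\kappa2^{-\lceil\beta j\rceil},\qquad j_0=\min\{j\ge0:R_\psi\ell_j\le1/4\}.$$

The *windows* of scale $j$ are the intervals $[k\tau_j,(k+1)\tau_j)$, $k\ge0$. The *data* of a window are a shift $\xi$, uniform in $[0,\ell_j)^d$, and coefficients $\eta_i^\nu$, $i\in\{0,\dots,2^j-1\}^d$. The coefficients are centered, have variance $\sigma^2>0$ and are bounded by $M$. All these variables are independent. During the window, on $\mathbb T^d$,
$$u_j(x,t)=\ell_j^\alpha\sum_{i,\nu}\eta_i^\nu\,W^\nu\Big(\frac{x-P_i(t)}{\ell_j}\Big),\qquad \dot P_i=u_{<j}(P_i,t),$$
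and the center $P_i$ starts at $\ell_ji+\xi$. The velocity is $u=\sum_{j=j_0}^Ju_j$.

Two particles solve $dx_t=u(x_t,t)\,dt+\sqrt{2\mu}\,dB_t$ and $dx'_t=u(x'_t,t)\,dt+\sqrt{2\mu}\,dB'_t$, with $\mu\ge0$ and independent Brownian motions. Put $R_t=\operatorname{dist}(x_t,x_t')$. For $\mu>0$, let $S_t=S_t^\mu$ be the solution operator of $\partial_t\theta+u\cdot\nabla\theta=\mu\Delta\theta$ on mean-zero functions in $L^2(\mathbb T^d)$.

### Previous results

Assume that $\kappa$ is small and that the longitudinal structure function of the family $W^\nu$ is nondecreasing, a condition called (ND). Theorem 1.1 of [FM] states that for $\mu=0$, $\ell_J\le R_0\le1/8$, $t\le1$ and $R_0^\beta+Ct\le4^{-\beta}$,
$$c\,(R_0^\beta+\kappa t)^{2/\beta}\le\mathbb ER_t^2\le C\,(R_0^\beta+t)^{2/\beta}.\tag{1.1}$$
For symmetric coefficients, [FM] also proves anomalous dissipation of each fixed datum, in mean and with positive probability. De Lellis [DL] proves an Obukhov–Corrsin regularity bound, again for small $\kappa$ and under (ND).

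Real turbulence has Kubo number of order one. Jimenez et al. [J+] study that regime numerically for a variant of the model, and [FM] suggests that the smallness of $\kappa$ may be a limitation of the proof. (A further preprint, arXiv:2611.07694, is known to me only by its title, and I make no comparison with it.)

For other fields, Hess-Childs and Rowan [HR] prove a two-sided Richardson law for an explicit deterministic flow. Armstrong and Vicol [AV] prove anomalous dissipation for a deterministic flow with sweeping and widely separated scales. The white-in-time Kraichnan model is treated in [Ro, DGP].

### New results

**Hypothesis (H).** The coefficients are identically distributed, and one of the following holds.

- **(H1)** $\kappa>0$ is arbitrary, and $\mathbb P(0<|\eta|<\epsilon)>0$ for every $\epsilon>0$.
- **(H2)** The coefficient law is arbitrary, and $\kappa\le\kappa_0(d,\alpha,\psi,M,\sigma)$.

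For example, uniform and truncated Gaussian coefficients satisfy (H1). We never assume (ND). In Theorems 1 and 2 the constants depend on $d,\alpha,\psi,\kappa$ and the coefficient law, and in Theorem 2 also on $\varepsilon_0$. They do not depend on $J$, $\mu$ or the starting points.

**Theorem 1 (Richardson's law).** Assume (H). Let $\mu=0$, $J<\infty$, $R_0\ge\ell_J$ and $0\le t\le1$. Then
$$\mathbb P\big(R_t\ge c(R_0+t^{1/\beta})\big)\ge c,\qquad c\,(R_0^\beta+t)^{2/\beta}\le\mathbb ER_t^2\le C\,(R_0^\beta+t)^{2/\beta}.$$

**Theorem 2 (diffusing pairs and scalars).** Assume (H) and fix $\varepsilon_0>0$. Let $J\le\infty$, $\mu>0$ and $\mu\ge\varepsilon_0\ell_J^{1+\alpha}$, where $\ell_\infty=0$.

(a) Let $J<\infty$. For all starting points and all $t>0$, the density $q$ of $x_t'-x_t$ satisfies $\|q-1\|_\infty\le Ct^{-d/\beta}e^{-ct}$. If $\mu^{\beta/(1+\alpha)}\le t\le1$, the conclusions of Theorem 1 hold for every $R_0\ge0$.

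(b) For all $t>0$, $\ \mathbb E\|S_t\|_{\rm HS}^2\le Ct^{-d/\beta}e^{-ct}$.

(c) If $\mu^{\beta/(1+\alpha)}\le t\le1$, then for every $\theta_0\in L^2$,
$$\mathbb E\;2\mu\int_0^t\|\nabla\theta\|^2\ \asymp\ \sum_k\min(1,|k|^2t^{2/\beta})\,|\widehat\theta_0(k)|^2 .$$

(d) Let $J=\infty$. Almost surely there are $Z<\infty$ and $\mu_k\to0$ such that $\|S_t^{\mu_k}\theta_0\|\le Ze^{-ct}\|\theta_0\|$ for all $k$, all $t$ and all mean-zero $\theta_0\in L^2$.

By (d), almost every realization anomalously dissipates all data at once, by a finite random time.

**Theorem 3 (sharp dependence on $\kappa$).** There are $\kappa_1,C>0$, depending only on $d,\alpha,\psi,M$, such that for $\kappa\le\kappa_1$, $\mu=0$, $J<\infty$ and all $R_0,t\ge0$,
$$\mathbb ER_t^2\le C\,(R_0^\beta+\kappa t)^{2/\beta}.$$

Theorem 3 does not need (H). So under the hypotheses of [FM], the lower bound in (1.1) is sharp uniformly in $\kappa$. For $\alpha=1/3$ this gives the order $\kappa^3t^3$ predicted in [J+].

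Theorems 1 and 2 do not cover coefficients $\pm1$ at large $\kappa$, and we do not track how their constants depend on $\kappa$. As in [FM], the particles are released at time $0$.

### Method

The proof in [FM] is an expansion in $\kappa$. We use instead that the pair flow preserves volume. The $L^2$ norm of the pair density, averaged over the expired eddies, can therefore only decrease. It is enough to find some time intervals, and some events of positive probability, on which it decreases by a definite amount.

At large $\kappa$ the centers may cluster, and the Hölder bound of [FM] is not available. Section 2 finds a sparse deterministic family of intervals on which the coarse field is still controlled. On these intervals we prove a Poincaré inequality by induction on scales (Sections 3–5). Nash's argument [Na] then gives Theorems 1 and 2.

Rowan [Ro] used Nash's argument for the Kraichnan model, where the two-point function solves a closed equation; here there is no such equation. The submersion argument in Section 5 is standard for random flows; see [BCG]. Theorem 3 uses a variant of the corrector and of the sweeping estimate of [FM, §§4–5].

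## 2. Regular intervals

Until the end of Section 6, the coefficients are identically distributed and $J<\infty$. We use one lemma of [FM], credited there to De Lellis.

> **[FM, Lemma 2.2].** If $\kappa\le\kappa_*(d,\alpha,\psi,M)$, the centers of each scale $j$ are always $\ell_j/2$-separated. Hence their wavelets have bounded overlap, and $\|\nabla^qu_j\|_\infty\le C\ell_j^{\alpha-q}$ for $0\le q\le3$.

It is needed only under (H2) and for Theorem 3.

For $n\in\mathbb Z$ put
$$t_n=\kappa2^{-n},\qquad r_n=2^{-n/\beta},\qquad v_n=\sum_{\tau_j>t_n}u_j,\qquad w_n=u-v_n .$$
Thus $t_n=\kappa r_n^\beta$. Each $t_n\in[\tau_J,\tau_{j_0}]$ is the lifetime of at least one and at most $1+1/\beta$ scales, and these have $\ell_j\asymp r_n$.

Three facts hold for every $\kappa$. First, the windows are nested. By induction on $j$, the field at time $t$ depends only on the windows containing $t$.

Second, the joint law of the $u_j$ is invariant under spatial translations. Indeed, a translation rotates each shift modulo $\ell_j$ and relabels the coefficients.

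Third,
$$\mathbb E\big[\,|w_n(x,t)|^2\ \big|\ \text{all data except the windows of $w_n$ containing }t\,\big]\le Cr_n^{2\alpha}.\tag{2.1}$$
Terms with different coefficients are orthogonal. The centers of scale $j$ are the image of a uniformly shifted lattice under a volume-preserving map that is independent of the shift. So scale $j$ contributes exactly $\sigma^2\ell_j^{2\alpha}\sum_\nu\|W^\nu\|_2^2$, which gives (2.1).

Call scale $j$ *old* at time $s$ if $s\notin\tau_j\mathbb N$. The old scales form an initial segment of the scales.

**Definition.** An interval $I=[s,s+t_n)$ with $s\in t_n\mathbb N$ is *regular of level $n$* if, for every realization, the sum $v$ of the scales old at $s$ satisfies $\|\nabla^qv\|_\infty\le r_n^{\alpha-q}$ on $I$ for $q=1,2,3$.

Every interval $[0,t_n)$ is regular. So is $[k\tau_{j_0},k\tau_{j_0}+t_n)$ when $t_n\le\tau_{j_0}$. If $[s,s+t_n)$ is regular, so is $[s,s+t_m)$ for $m\ge n$.

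**Lemma 1.** Let $[s,s+t_n)$ be regular.

(a) Let $m\ge n$ and $K\ge0$. On $[s,s+t_m)$, every scale $j$ that is not old at $s$ and has $\tau_j\ge t_{m+K}$ has overlap at most $C_K$, and $\|\nabla^qu_j\|_\infty\le C_K\ell_j^{\alpha-q}$ for $0\le q\le3$. In particular,
$$\|\nabla^qv_m\|_\infty\le Cr_m^{\alpha-q}\quad\text{on }[s,s+t_m),\qquad q=1,2,3.\tag{2.2}$$

(b) There is a constant $b\in\mathbb N$ such that $[s+t_m,\,s+t_m+t_{m+b})$ is regular for every $m>n$.

The constants are uniform for $\kappa\le1$.

*Proof.* (a) Let $L_j=t_m\sup\|\nabla u_{<j}\|_\infty$, with the supremum over $[s,s+t_m)$. For the first scale that is not old, $L_j\le\kappa$. If $j$ is not old, each of its windows meeting the interval starts inside the interval. Its centers are therefore $e^{-L_j}\ell_j$-separated there, and the overlap is at most $Ce^{dL_j}$. Hence
$$L_{j+1}\le L_j+Ce^{dL_j}\,t_m\ell_j^{-\beta}.$$
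The sum of $t_m\ell_j^{-\beta}$ over the scales with $\tau_j\ge2^kt_m$ is at most $C\kappa2^{-k}$. For a large fixed $k$, induction gives $L_{j+1}\le\kappa+1$ for all those scales. Only $O(k+K)$ further scales have $\tau_j\ge t_{m+K}$, and we apply the recursion that many more times.

(b) The time $s+t_m$ is an odd multiple of $t_m$, so the sum of its old scales is $v_m$. By (a) with $m-1$ in place of $m$, we have $\|\nabla^qv_m\|_\infty\le Cr_m^{\alpha-q}$ on $[s,s+2t_m)$. This is at most $r_{m+b}^{\alpha-q}$ if $2^b\ge C$. ∎

Consequently, for every $N$, a regular interval $[s,s+t_n)$ contains $N$ disjoint regular intervals of level $n+N+b$:
$$I_k=[s_k,\ s_k+t_{n+N+b}),\qquad s_k=s+t_{n+k},\qquad1\le k\le N.\tag{2.3}$$

**Lemma 2.** For each $t>0$ there is a random $C$-bi-Lipschitz map $\Psi$ of $\mathbb T^d$, depending only on the data, such that for every starting point
$$\mathbb E\operatorname{dist}(x_t,\Psi x_0)^2\le C(t^{2/\beta}+\mu t).$$

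*Proof.* Choose $n$ with $t_n/2<t\le t_n$, and let $\Psi$ be the flow of $v_n$ up to time $t$. By (2.2) and Gronwall's inequality,
$$\operatorname{dist}(x_t,\Psi x_0)\le C\int_0^t|w_n(x_s,s)|\,ds+C\sqrt\mu\,\sup_{s\le t}|B_s|.$$
By translation invariance, $\mathbb E|w_n(x_s,s)|^2$ does not depend on $x_0$. Average over $x_0$. Volume preservation and (2.1) bound the result by $Cr_n^{2\alpha}$. ∎

## 3. A Poincaré inequality for the pair motion

Write $Y=(y,y')\in\mathbb T^{2d}$. For a vector field $v$, put $\mathbf v(Y)=(v(y),v(y'))$. Maps of $\mathbb T^d$ act on pairs componentwise. Let $\Phi_{s,t}$ be the flow of the pair, including the noise. It is a product of two volume-preserving diffeomorphisms. Unmarked norms are $L^2$ norms.

Let $\mathcal F_t$ be generated by the windows starting strictly before $t$ and the noise up to $t$. Let $\mathcal G_t$ be generated by the windows ending strictly after $t$ and the noise increments after $t$. Then $\Phi_{s,t}$ is both $\mathcal F_t$- and $\mathcal G_s$-measurable. All conditional expectations below are integrals over some coordinates of a product space. Write $\mathbb E_s=\mathbb E[\,\cdot\mid\mathcal F_s]$.

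Given a time $s$ and $f\in L^2(\mathbb T^{2d})$, put
$$f_t=\mathbb E[f\circ\Phi_{s,t}^{-1}\mid\mathcal F_s\vee\mathcal G_t].$$
This function is $\mathcal F_t$-measurable. It does not depend on the windows contained in $[s,t)$. By orthogonality and volume preservation,
$$\mathcal D_{[s,t)}(f):=\|f\|^2-\mathbb E_s\|f_t\|^2=\mathbb E_s\|f-f_t\circ\Phi_{s,t}\|^2=\min_g\mathbb E_s\|f-g\circ\Phi_{s,t}\|^2,\tag{3.1}$$
where $g$ ranges over $\mathcal F_s\vee\mathcal G_t$-measurable functions.

For $t'\ge t$ we have $f_{t'}=\mathbb E[f_t\circ\Phi_{t,t'}^{-1}\mid\mathcal F_s\vee\mathcal G_{t'}]$. Hence
$$\mathbb E_s\|f_t\|^2-\mathbb E_s\|f_{t'}\|^2=\mathbb E_s\|f_t-f_{t'}\circ\Phi_{t,t'}\|^2\ge\mathbb E_s\mathcal D_{[t,t')}(f_t).$$
So if $I$ starts at $s$, and $I_k\subset I$ are disjoint intervals starting at times $s_k$, then
$$\sum_k\mathbb E_s\mathcal D_{I_k}(f_{s_k})\le\mathcal D_I(f).\tag{3.2}$$

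We measure oscillation at scale $r$ by
$$[f]_r^2=\min_g\big(\|f-g\|^2+r^2\|\nabla g\|^2\big)=\langle f,\mathsf L_rf\rangle,\qquad\mathsf L_r=-r^2\Delta(1-r^2\Delta)^{-1}.$$
Put $\operatorname{osc}(f;Q)=\min_{a\in\mathbb R}\int_Q|f-a|^2$, and let $\phi_r$ be a standard mollifier supported in $B(0,r)$. For $r\le r'$ and $r\le1/4$, Plancherel's theorem gives
$$[f]_r\le[f]_{r'}\le\frac{r'}r[f]_r,\qquad\|f-f*\phi_r\|^2\le C_0[f]_r^2,\qquad[f]_r^2\asymp r^{-2d}\!\int\operatorname{osc}(f;B(Y,r))\,dY.\tag{3.3}$$

Fix $n_0$ so large that $2t_{n_0}\le\tau_{j_0}$ and all balls used below at levels $n\ge n_0$ embed in the torus.

**Proposition.** Assume (H). There are $K_0$ and $C$ such that
$$[f]_{r_n}^2\le C\,\mathcal D_I(f)$$
for every $f$ and every regular interval $I$ of level $n\ge n_0$, in both of the following cases:

- $\mu\ge\varepsilon_0\ell_J^{1+\alpha}$;
- $\mu=0$ and $t_n\ge2^{K_0}\tau_J$.

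The proof uses four lemmas. In each, $I=[s,s+t_n)$ is regular, $n\ge n_0$ and $r=r_n$.

**Lemma 3 (oscillation persists).** For $t=s+t_m$ with $m\ge n$,
$$[f]_r^2\le C_1\mathbb E_s[f_t]_r^2+C_1\mathcal D_I(f).$$
The constant $C_1$ is uniform for $\kappa\le1$.

**Lemma 4 (the diffusive scale).** If $\mu>0$, then $[f]_r^2\le C(1+r^{1+\alpha}/\mu)\,\mathcal D_I(f)$.

**Lemma 5 (low frequencies).** Let $\delta>0$. Assume (H1), or that $\kappa$ is small in terms of $\delta,d,\alpha,\psi,M,\sigma$. There are $K$ and $C_\delta$ such that, if $t_{n+K}\ge\tau_J$ and $\mu\le r^{1+\alpha}$, then
$$r^2\|\nabla(f*\phi_r)\|^2\le\delta[f]_r^2+C_\delta\mathcal D_I(f).$$

**Lemma 6 (the cutoff scale).** Let $\mu=0$. Assume (H1), or that $\kappa$ is small in terms of $d,\alpha,\psi,M,\sigma$. There is $K_0$ with $2^{K_0}\ge2d$ such that the following hold when $t_n=2^{K_0}\tau_J$.

(a) $[f]_{\ell_J}^2\le C\,\mathcal D_I(f)$.

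(b) Let $\operatorname{dist}(y_0,y_0')\ge\ell_J$. With probability at least $c$, the conditional law of $\Phi_{s,s+2d\tau_J}Y_0$ given the scales $j<J$ dominates a measure of mass $c$ and density at most $C\ell_J^{-2d}$. This measure is supported within $C\ell_J$ of the image of $Y_0$ under the flow of $u_{<J}$.

*Proof of the Proposition.* Let $\mathsf P_n$ be the best constant at level $n$, over all regular intervals and all values of the past data. Fix an integer $N\ge2C_1(C_0+1)$. Put $n'=n+N+b$ and $\delta=(r_{n'}/r_n)^2$. Note that $\delta$ does not depend on $n$. Take $K\ge K_0$ as in Lemma 5.

For $\kappa\le1$, the number $\delta$ does not depend on $\kappa$ either. So the smallness conditions of Lemmas 5 and 6 define the constant $\kappa_0$ in (H2).

Suppose first that $t_{n'+K}\ge\tau_J$ and $\mu\le r_{n'}^{1+\alpha}$. Consider the intervals $I_k$ of (2.3). For any $h$, Lemma 5 on $I_k$ gives
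$$[h]_{r_n}^2\le\|h-h*\phi_{r_{n'}}\|^2+r_n^2\|\nabla(h*\phi_{r_{n'}})\|^2\le(C_0+1)[h]_{r_{n'}}^2+C\mathcal D_{I_k}(h).$$
Apply this to $h=f_{s_k}$ and use Lemma 3:
$$[f]_{r_n}^2\le C_1\big((C_0+1)\mathsf P_{n'}+C\big)\,\mathbb E_s\mathcal D_{I_k}(f_{s_k})+C_1\mathcal D_I(f).$$
Average over $1\le k\le N$ and use (3.2). The result is
$$\mathsf P_n\le\tfrac12\mathsf P_{n'}+C.\tag{3.4}$$
The level $n'$ is again in the range covered by the Proposition.

Otherwise, $r_n\le C\ell_J$ or $r_n^{1+\alpha}\le C\mu$. If $\mu\ge\varepsilon_0\ell_J^{1+\alpha}$, Lemma 4 gives $\mathsf P_n\le C$. If $\mu=0$, apply Lemma 6(a) to the initial subinterval of length $2^{K_0}\tau_J$. By (3.2) and (3.3), again $\mathsf P_n\le C$.

From any level, finitely many applications of (3.4) lead to this second situation. Hence $\mathsf P_n$ is uniformly bounded. ∎

*Proof of Lemma 3.* Let $g$ be the minimizer in the definition of $[f_t]_r$. Let $\Phi^0$ be the pair flow with drift $v_m$ and the same noise. By (2.2), it is $C$-bi-Lipschitz on $[s,t]$. Since the noise is additive, we have pathwise
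$$g\circ\Phi_{s,t}-g\circ\Phi^0_{s,t}=\int_s^t\big(\mathbf w_m\cdot\nabla(g\circ\Phi^0_{t',t})\big)\circ\Phi_{s,t'}\,dt'.$$
Neither $g$ nor $\Phi^0$ depends on the windows of $w_m$ in $[s,t)$. So volume preservation and (2.1) give
$$\mathbb E_s\|g\circ\Phi_{s,t}-g\circ\Phi^0_{s,t}\|^2\le Ct_m^2r_m^{2\alpha}\,\mathbb E_s\|\nabla g\|^2\le C\kappa^2r^2\,\mathbb E_s\|\nabla g\|^2.$$
Use $g\circ\Phi^0_{s,t}$ as a competitor for $[f]_r$:
$$[f]_r\le\|f-f_t\circ\Phi_{s,t}\|+\|f_t-g\|+\|g\circ\Phi_{s,t}-g\circ\Phi^0_{s,t}\|+Cr\|\nabla g\|.$$
Square and take $\mathbb E_s$. ∎

*Proof of Lemma 4.* Let $\varrho_t$ be the average of $f\circ\Phi_{s,t}^{-1}$ over the noise. It solves $\partial_t\varrho+\mathbf u\cdot\nabla\varrho=\mu\Delta\varrho$. The energy identity and Jensen's inequality give $2\mu\int_I\mathbb E_s\|\nabla\varrho_t\|^2dt\le\mathcal D_I(f)$.

Let $\overline{\mathbb E}$ average over the windows of $w_n$ in $I$, and put $G_t^2=\overline{\mathbb E}\|\nabla\varrho_t\|^2$. Let $\Psi_t$ be the noiseless flow of $v_n$ from time $s$, and put $h_t=(\overline{\mathbb E}\varrho_t)\circ\Psi_t$. Then $h_s=f$ and $\|\nabla h_t\|\le CG_t$.

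Cauchy–Schwarz at each point and (2.1) give $\|\overline{\mathbb E}[\mathbf w_n\cdot\nabla\varrho_t]\|\le Cr^\alpha G_t$. Therefore
$$|\langle\partial_th_t,\varphi\rangle|\le CG_t\,(r^\alpha\|\varphi\|+\mu\|\nabla\varphi\|).$$
Take $\varphi=\mathsf L_rh_t$, for which $\|\varphi\|\le r\|\nabla h_t\|$ and $\|\nabla\varphi\|\le\|\nabla h_t\|$. This gives $|\frac d{dt}[h_t]_r^2|\le C(r^{1+\alpha}+\mu)G_t^2$. Also $[h_t]_r^2\le Cr^2G_t^2$. Hence
$$[f]_r^2\le\frac1{t_n}\int_I[h_t]_r^2\,dt+\int_I\Big|\frac d{dt}[h_t]_r^2\Big|\,dt\le C(r^{1+\alpha}+\mu)\int_IG_t^2\,dt.$$
Take $\mathbb E_s$. ∎

## 4. Proof of Lemma 5

Use $r$ as the unit of length and $r^\beta$ as the unit of time, and put $s=0$. A scale of length $\ell$ still has amplitude $\ell^\alpha$. Now $|I|=\kappa$ and $\mu\le1$, and the derivatives of $v=v_n$ of orders $1,2,3$ are bounded. Let $\Psi_t$ be the noiseless flow of $v$.

We condition on the past and on the data of $v$, and average over the latter at the end. Let $j$ be a scale with lifetime $\tau=\kappa2^{-K}$, and let $\ell\asymp2^{-K/\beta}$ be its length. Put
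$$\mathfrak d(Y)=\mathbb E|f(Y)-f_\tau(\Phi_{0,\tau}Y)|^2.$$
After the final averaging, $\int\mathfrak d\le\mathcal D_I(f)$.

Fix $Y_0$, a unit vector $e\in\mathbb R^{2d}$ and $\delta'>0$. Put $Q_k=B(y_0,k)\times B(y_0',k)$ and $\phi=\phi_1(Y_0-\cdot)$. We shall prove
$$|\langle f,\partial_e\phi\rangle|\le2\delta'\operatorname{osc}(f;Q_2)^{1/2}+C\Big(\int_{Q_2}\mathfrak d\Big)^{1/2},\tag{4.1}$$
with $K$ and $C$ independent of $Y_0$. Squaring, integrating in $Y_0$ and using (3.3) then proves the lemma.

**Step 1: removing the diagonal.** A point has zero $H^1$-capacity in $\mathbb R^d$ for $d\ge2$. Multiplying $\phi$ by a cutoff in $y-y'$, we obtain a smooth $\chi$ supported in $Q_1\cap\{|y-y'|\ge\rho\}$ with $\|\nabla(\phi-\chi)\|\le\delta'$. Here $\rho\in(0,1)$ and the bound on $\|\chi\|_{C^2}$ depend only on $\delta'$ and $d$. It remains to prove (4.1) for $\chi$, with $\delta'$ in place of $2\delta'$.

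**Step 2: a random test function.** The effect of a weak wavelet carried by $v$ is described by
$$V_P^\nu(x)=\frac1\tau\int_0^\tau D\Psi_t(x)^{-1}\,W^\nu\Big(\frac{\Psi_tx-\Psi_tP}{\ell}\Big)dt.$$
This field is divergence-free, and $\|V_P^\nu\|_{C^2}\le C_K$. For large $K$ it is supported in $B(P,2R_\psi\ell)$, and it differs from $W^\nu((x-P)/\ell)$ by at most $C\tau$.

Let $P_i$ be the initial centers of scale $j$. Consider $U=\sum_{i,\nu}\zeta_i^\nu V^\nu_{P_i}$, where the $\zeta_i^\nu$ are i.i.d., centered, bounded by $1$ and independent of the shift. Their variance will be $1/2$ or $\sigma^2/(2M^2)$.

Fix $K$ large. On the support of $\chi$, no $V_P^\nu$ touches both particles. So there the matrix $\mathsf A(Y)=\mathbb E\,\mathbf U(Y)\otimes\mathbf U(Y)$ is block diagonal. Each block is close to $\operatorname{Var}\zeta$ times
$$\sum_\nu\int W^\nu\otimes W^\nu=\frac{d-1}d\|\nabla\psi\|^2\,\mathrm{Id}.$$
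Thus $\varphi=\chi\,\mathbf U\cdot\mathsf A^{-1}e$ is well defined and bounded in $C^2$. Since $\mathbf U$ is divergence-free,
$$\mathbb E\,\mathbf U\cdot\nabla\varphi=\operatorname{div}\mathbb E[\mathbf U\varphi]=\partial_e\chi.\tag{4.2}$$

**Step 3: a coupling.** Let $0<\epsilon<1$. Assume (H1), or that $\kappa$ is small in terms of $K$ and $\epsilon$. In Steps 5 and 6 we construct a number $a\in[c,1]$, a field $U$ as above, and two samples $\omega,\omega'$ of the data and noise, with the following properties.

(i) Each sample has law at most $C\mathbb P$. The samples differ only in the coefficients of the scale-$j$ window $[0,\tau)$.

(ii) Let $\Xi,\Xi'$ be the maps $\Psi_\tau^{-1}\circ\Phi_{0,\tau}$ for the two samples. There is a random set $\mathcal B$ with $\mathbb E|\mathcal B|\le(\epsilon a)^2$ such that every $Y\in(Q_2\cup\Xi^{-1}Q_2\cup\Xi'^{-1}Q_2)\setminus\mathcal B$ satisfies
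$$|\Xi Y-Y|^2+|\Xi'Y-Y|^2+|\Xi Y-\Xi'Y-a\mathbf U(Y)|\le\epsilon a.\tag{4.3}$$

Here $c$ and $C$ may depend on $\epsilon$, $K$ and $\kappa$.

**Step 4: the coupling implies (4.1).** Let $\mathcal Z=Q_1\setminus(\Xi\mathcal B\cup\Xi'\mathcal B)$. By (4.3), both preimages of $\mathcal Z$ lie in $Q_2$. With $\bar f$ the mean of $f$ on $Q_2$,
$$\int_{\mathcal Z}(f\circ\Xi^{-1}-f\circ\Xi'^{-1})\,\varphi=\int_{Q_2}(f-\bar f)\,\big[(\mathbf 1_{\mathcal Z}\varphi)\circ\Xi-(\mathbf 1_{\mathcal Z}\varphi)\circ\Xi'\big].$$

By (i), the function $f_\tau\circ\Psi_\tau$ is the same for both samples. Add and subtract it on the left. By the bound on the laws in (i), the expectation of the left side is at most $C(\int_{Q_2}\mathfrak d)^{1/2}$ in absolute value.

On the right, the bracket is bounded. By (4.3) and Taylor's formula, it equals $a\mathbf U\cdot\nabla\varphi+O(\epsilon a)$ outside a set of measure at most $5|\mathcal B|$. By (4.2), the expectation of the right side is
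$$a\langle f,\partial_e\chi\rangle+O\big(\epsilon a\operatorname{osc}(f;Q_2)^{1/2}\big).$$
The implied constant does not depend on $\epsilon$ and is uniform for $\kappa\le1$. Choose $\epsilon$ small and divide by $a$.

**Step 5: the coupling under (H1).** Choose a small $\eta_*\ne0$ in the support of the coefficient law, and put $a=\tau\ell^\alpha|\eta_*|$. Let $\iota_i^\nu,\iota_i'^\nu$ be independent fair $\{0,1\}$ variables, and put $\zeta=\operatorname{sign}(\eta_*)(\iota-\iota')$. Define the model field
$$\widetilde w(x,t)=\ell^\alpha\eta_*\sum_{i,\nu}\iota_i^\nu\,W^\nu\big((x-\Psi_tP_i)/\ell\big),$$
and define $\widetilde w'$ in the same way with $\iota'$.

The flow of $v+\widetilde w$, composed with $\Psi_\tau^{-1}$, is $x+\tau\ell^\alpha\eta_*\sum\iota_i^\nu V^\nu_{P_i}(x)+O(a^2)$. Fix $\eta_*$ so small that the two model flows satisfy (4.3) everywhere, with $\epsilon a/8$ on the right. It remains to make the true flows close to the model flows.

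Let $\gamma>0$ be small, and put $T_t^k=\Psi_t(B(y_0,k)\cup B(y_0',k))$. Choose $K'>K$ so that the bound (2.1) for $w_{n+K'}$ is at most $\gamma^2$. Call the scales of $w_n-w_{n+K'}$ the *middle scales*.

By Lemma 1, the middle scales have bounded size and overlap on $I$, whatever the data. Their centers therefore move at bounded speed relative to $\Psi_t$. So there is a list of boundedly many coefficients, determined by $v$ and $Y_0$, that includes every middle-scale or model wavelet able to meet $T_t^5$ for some $t<\tau$. These bounds depend on $K'$.

Let $\gamma'\in(0,\gamma)$, and define the two samples as follows.

- Each listed coefficient of scale $j$ is conditioned to lie within $\gamma'$ of $\iota_i^\nu\eta_*$ in $\omega$, and within $\gamma'$ of $\iota_i'^\nu\eta_*$ in $\omega'$.
- Every other listed coefficient is shared, and is conditioned to lie in $[-\gamma',\gamma']$.
- The noise is shared, and is conditioned so that $\sqrt{2\mu}(|B_t|+|B_t'|)\le\gamma$ on $[0,\tau]$.
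- All remaining data are shared and keep their original law.

Property (i) follows from (H1) and $\mu\le1$.

On $T_t^5$ we have $u_{<j}=v+O(\gamma')$. Hence the scale-$j$ centers relevant to $T_t^4$ stay within $O(\gamma')$ of $\Psi_tP_i$. For small $\gamma'$, it follows that $|u-v-\widetilde w|\le\gamma+|w_{n+K'}|$ on $T_t^4$. The data of $w_{n+K'}$ were not conditioned, so (2.1) gives
$$\mathbb E\int_0^\tau\int_{T_t^4}|u-v-\widetilde w|\,dx\,dt\le C\gamma,$$
with $C$ independent of $\gamma$.

Call a starting point of one particle *exceptional* if the integral of $\mathbf 1_{T_t^4}|u-v-\widetilde w|$ along its trajectory exceeds $\sqrt\gamma$. By volume preservation and Markov's inequality, the exceptional points have expected volume at most $C\sqrt\gamma$. By Gronwall's inequality, any other trajectory that starts in $T_0^3$ or ends in $T_\tau^3$ stays in $T_t^4$. It also stays within $C\sqrt\gamma$ of the model trajectory with the same starting point. The same holds for $\omega'$.

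Let $\mathcal B$ consist of the points of $Q_2\cup\Xi^{-1}Q_2\cup\Xi'^{-1}Q_2$ with a coordinate that is exceptional for either sample. Each of these three sets is a product of two sets of bounded volume, so $\mathbb E|\mathcal B|\le C\sqrt\gamma$. Taking $\gamma$ small gives (ii).

**Step 6: the coupling for small $\kappa$.** Obtain $\omega'$ from $\omega$ by resampling all coefficients of the scale-$j$ window $[0,\tau)$. Condition the shared noise so that $\sqrt{2\mu}(|B_t|+|B'_t|)\le\kappa$ on $[0,\tau]$. Put $\zeta=(\eta-\eta')/(2M)$ and $a=2M\tau\ell^\alpha$, which is comparable to $\kappa$ for fixed $K$. Property (i) holds.

By [FM, Lemma 2.2], $|w_n|\le C$. So in both samples the particles, and the centers of the scales of $w_n$, stay within $C\kappa$ of the corresponding trajectories of $v$.

Compare the velocities along the two trajectories from one starting point $x$. Each scale $k>j$ contributes a difference of at most $C\ell_k^\alpha\min(1,\kappa/\ell_k)$, by bounded overlap. These terms sum to $O(\kappa^\alpha)$. The scales $k<j$ contribute at most $C_K\kappa$. Scale $j$ contributes
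$$\ell^\alpha\sum_{i,\nu}(\eta_i^\nu-\eta_i'^\nu)\,W^\nu\big((x-P_i)/\ell\big)+O_K(\kappa).$$
Since $D\Psi_t=\mathrm{Id}+O(\kappa)$, integration in time gives $\Xi-\Xi'=a\mathbf U+O_K(\kappa^{1+\alpha})$. Both maps are within $C\kappa$ of the identity. So (ii) holds with $\mathcal B=\emptyset$ when $\kappa$ is small. ∎

## 5. Proof of Lemma 6

Use $\ell_J$ and $\tau_J$ as the units of length and time, and put $s=0$. Let $\sigma_0=\min(1/8,\sigma/M)$. We shall choose a small $\rho$, and then $\epsilon\le\rho$ small in terms of $\rho$.

In this section, $C$ and $O(\cdot)$ depend only on $d,\psi,\sigma_0$, and $c_\rho$ may also depend on $\rho$. The constants $c',C'$ may depend on all fixed parameters. Put
$$\mathfrak d(Y)=\sum_{t\in\{1,2d\}}\mathbb E_s|f(Y)-f_t(\Phi_{0,t}Y)|^2,\qquad\text{so that}\quad\int\mathfrak d\le2\mathcal D_I(f).$$

**Step 1: a law under which the field is weak.** Fix $Y_0$, and let $\bar y_t,\bar y_t'$ be the trajectories of $y_0,y_0'$ under $u_{<J}$. There are $a\in[c',\epsilon]$ and a law $\widetilde{\mathbb P}\le C'\mathbb P$ under which the following hold for $0\le t<2d$, within distance $20+2R_\psi$ of these trajectories.

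(i) $|\nabla u_{<J}|+|\nabla^2u_{<J}|\le\epsilon$.

(ii) Given the scales $j<J$, the shifts of scale $J$ are independent and uniform. The amplitudes of the scale-$J$ wavelets are $a\zeta$, where the variables $\zeta$ are i.i.d. and independent of the shifts, with $|\zeta|\le1$ and $\operatorname{Var}\zeta\ge\sigma_0^2$.

For small $\kappa$, take $\widetilde{\mathbb P}=\mathbb P$ and $\zeta=\eta/M$, and use [FM, Lemma 2.2].

Under (H1), the contribution of $v_n$ to (i) is at most $\epsilon/2$ if $K_0$ is large, by (2.2). As in Step 5 of Section 4, only a bounded list of coefficients of $w_n$ matters. Condition those of the scales $j<J$ to be sufficiently small. Choose a small $\eta_*\ne0$ in the support of the law. Condition each listed coefficient of scale $J$ to lie within $|\eta_*|/4$ of either $0$ or $\eta_*$, choosing between the two by a fair coin. Then (ii) holds with $\zeta=\eta/(2|\eta_*|)$.

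From now on, condition on the scales $j<J$. In window $k\in\{0,\dots,2d-1\}$, with shift $\xi_k$, put $U_k(x)=\sum_{i,\nu}\zeta_{i,k}^\nu W^\nu(x-i)$. Let $\Psi_t$ be the flow of $u_{<J}$ from the start of that window. The true flow over the window is $\Psi_1\circ\Xi_k$, where $\Xi_k$ is generated by
$$a\sum_{i,\nu}\zeta_{i,k}^\nu\,D\Psi_t(x)^{-1}W^\nu\big(\Psi_tx-\Psi_t(i+\xi_k)\big).$$
By (i) and $a\le\epsilon$, for $x$ within distance $10$ of $\bar y_k$ or $\bar y_k'$,
$$\Xi_k(x)=x+aU_k(x-\xi_k)+O(\epsilon a)\quad\text{in $C^1$ with respect to }(x,\xi_k).\tag{5.1}$$

**Step 2: away from the diagonal.** Suppose $|y_0-y_0'|\ge\rho$. For $|Y-Y_0|\le a$, regard $H_Y=\Phi_{0,2d}Y$ as a function of $\xi=(\xi_0,\dots,\xi_{2d-1})$. By (5.1), $|D_YH_Y|\le2$ and
$$D_\xi H_Y=-a\,\big(\mathsf B+O(\epsilon)\big),\qquad\mathsf B=(\mathsf B_0,\dots,\mathsf B_{2d-1}),\qquad\mathsf B_k=\begin{pmatrix}DU_k(\bar y_k-\xi_k)\\DU_k(\bar y_k'-\xi_k)\end{pmatrix}.$$
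The matrices $\mathsf B_k$ are independent, bounded and Lipschitz in $\xi_k$.

Let $(p,p')\in\mathbb R^{2d}$ be a unit vector, and put $z=\bar y_k'-\bar y_k$, so that $|z|\ge\rho/2$. Then
$$\widetilde{\mathbb E}\,|\mathsf B_k^{\mathsf T}(p,p')|^2\ge\sigma_0^2\sum_\nu\int\big|\nabla(p\cdot W^\nu)(x)+\nabla(p'\cdot W^\nu)(x+z)\big|^2dx.$$
If the right side vanished, we would have $p\cdot W^\nu(x)=-p'\cdot W^\nu(x+z)$ for all $\nu$. This function would be odd about two different points, hence periodic. Having compact support, it would be zero, which forces $p=p'=0$. The right side is continuous in $(p,p',z)$ and independent of $z$ for large $|z|$. It is therefore at least $c_\rho$.

It follows that, for any given hyperplane through $0$, with probability at least $c_\rho$ some column of $\mathsf B_k$ is at distance at least $c_\rho$ from it. Choose one column from each $\mathsf B_k$ in turn. With probability at least $c_\rho$, the matrix $\mathsf B$ then has a $2d\times2d$ minor of size at least $c_\rho$. So, for a set of $\zeta$ of probability at least $c_\rho$, this happens at some $\xi^*$ at distance at least $c_\rho$ from the boundary of the cube of shifts.

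Take $\epsilon$ small in terms of $\rho$. Apply the inverse function theorem in the corresponding $2d$ coordinates of $\xi$, with the other coordinates frozen near those of $\xi^*$. It shows that, for all $Y$ in the ball $D=B(Y_0,c_\rho a)$, the law of $H_Y(\xi)$ dominates $c_\rho$ times the uniform law on one and the same ball $B(H_{Y_0}(\xi^*),c_\rho a)$. Since $\widetilde{\mathbb P}\le C'\mathbb P$, this proves (b).

The function $f_{2d}$ does not depend on $\xi$. So we can compare $f(Y)$, for all $Y\in D$, with the mean of $f_{2d}$ over that common ball. This gives
$$\operatorname{osc}(f;D)\le C'\int_D\mathfrak d.\tag{5.2}$$

**Step 3: near the diagonal.** Take $Y_0=(y_0,y_0)$ and use the coordinates $(y,z)$, with $z=y'-y$. Put
$$Q=\{|y-y_0|<3,\ |z|<5\},\qquad\Omega=Q\cap\{|z|\ge\rho\}.$$
Let $\bar f$ be the mean of $f$ on $\Omega$, and put $F=f-\bar f$. The set $\Omega$ is connected because $d\ge2$. Chaining (5.2) along overlapping balls gives
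$$\int_\Omega F^2\le C'\int_{Q+B(0,1)}\mathfrak d.\tag{5.3}$$

We now use only the first window. Write $\Xi=\Xi_0$ and $U=U_0(\cdot-\xi_0)$. Let $U^\circ$ be $U$ with each $\zeta$ replaced by $\zeta-\widetilde{\mathbb E}\zeta$. Take a cutoff $\chi\ge0$ equal to $1$ on $B(y_0,1)$ and supported in $B(y_0,2)$. Take a cutoff $\chi_\rho$ at scale $\rho$, equal to $1$ on $|z|\le\rho$ and supported in $|z|\le2\rho$. With $\hat z=z/|z|$, put
$$\varphi(y,z)=\chi(y)\,\chi_\rho(z)\ \hat z\cdot DU^\circ(y)\hat z.$$
Then $\widetilde{\mathbb E}\varphi=0$, and $|\nabla_y^i\nabla_z^k\varphi|\le C|z|^{-k}$ for $i+k\le2$.

By (5.1), for $|z|\le3\rho$ the map $\Xi$ changes $y$ by $aU(y)+O(\rho a)$ and changes $z$ by $aDU(y)z+O(\rho a|z|)$. Hence
$$\varphi\circ\Xi-\varphi=a\big(U\cdot\nabla_y\varphi+(DU\,z)\cdot\nabla_z\varphi+O(\rho)\big),$$
and the left side vanishes outside $Q$.

We average this for $|z|<\rho$. The mean of $U\cdot\nabla_y\varphi$ is zero, for two reasons. The integral $\int W^\nu\cdot\nabla(\hat z\cdot DW^\nu\hat z)$ vanishes by incompressibility, and $\int W^\nu\,(\hat z\cdot DW^\nu\hat z)$ vanishes by parity. The mean of the second term is $\chi(y)\,\Gamma\operatorname{Var}\zeta$, where
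$$\Gamma=\sum_\nu\int\Big(|DW^\nu\hat z|^2+\hat z\cdot(DW^\nu)^2\hat z-2(\hat z\cdot DW^\nu\hat z)^2\Big).$$
The middle term integrates to zero by incompressibility. Plancherel's theorem evaluates the other two:
$$\Gamma=\Big(\frac{d-1}d-\frac{2(d-1)}{d(d+2)}\Big)\|\Delta\psi\|^2=\frac{d-1}{d+2}\|\Delta\psi\|^2>0.$$
Therefore
$$\frac1a\,\widetilde{\mathbb E}\int F^2(\varphi\circ\Xi-\varphi)\ge\sigma_0^2\Gamma\int_{|z|<\rho}\chi F^2-C\int_\Omega F^2-C\rho\int_QF^2.\tag{5.4}$$

On the other hand, $G=f_1\circ\Psi_1-\bar f$ does not depend on the data of this scale-$J$ window. Thus $\widetilde{\mathbb E}\int(G^2\varphi)\circ\Xi=\widetilde{\mathbb E}\int G^2\varphi=0$. Also $\widetilde{\mathbb E}\int F^2\varphi=0$. Averaging now over the coarser scales as well,
$$\widetilde{\mathbb E}\int F^2(\varphi\circ\Xi-\varphi)=\widetilde{\mathbb E}\int(F^2-G^2\circ\Xi)\,\varphi\circ\Xi\le a\rho\int_QF^2+C'\int_Q\mathfrak d.\tag{5.5}$$
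The last step uses Young's inequality and $F-G\circ\Xi=f-f_1\circ\Phi_{0,1}$.

**Step 4: conclusion.** We claim that for every $Y_1$,
$$\operatorname{osc}(f;B(Y_1,1))\le C\rho\operatorname{osc}(f;B(Y_1,20))+C'\int_{B(Y_1,20)}\mathfrak d.$$
If $|y_1-y_1'|\ge3$, this follows by chaining (5.2). Otherwise, combine (5.3)–(5.5) with $y_0=y_1$, and note that $\int_QF^2\le C\operatorname{osc}(f;Q)$ because $|\Omega|\ge|Q|/2$.

Integrating in $Y_1$ and using (3.3) gives $[f]_1^2\le C\rho[f]_1^2+C'\mathcal D_I(f)$. Choosing $\rho$ with $C\rho\le1/2$ proves (a). ∎

## 6. Proofs of Theorems 1 and 2

### Nash's argument

We consider two kinds of families of bounded nonnegative random functions on $\mathbb T^{2d}$.

- In a *forward family*, $f_t$ is both $\mathcal F_t$- and $\mathcal G_t$-measurable, and $f_{t'}=\mathbb E[f_t\circ\Phi_{t,t'}^{-1}\mid\mathcal G_{t'}]$ for $t'\ge t$.
- A *backward family* has the form $g_t=\mathbb E_t[g\circ\Phi_{t,T}]$ with $g$ deterministic. Then $g_t$ is also $\mathcal G_t$-measurable.

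We require $\int f_t(y,y')\,dy'\le1$ for a.e. $y$, and likewise for $g_t$. Both evolutions preserve this condition. It implies $f_t*\phi_r\le Cr^{-d}$ and $\int f_t\le1$. So (3.3) gives
$$\|f_t\|^2\le C[f_t]_r^2+Cr^{-d},\tag{6.1}$$
and the same holds for $g_t$.

The function $e(t)=\mathbb E\|f_t\|^2$ is nonincreasing, and $e^*(t)=\mathbb E\|g_t\|^2$ is nondecreasing. For $I=[s,s')$, orthogonality and the minimum property in (3.1) give
$$e(s)-e(s')\ge\mathbb E\mathcal D_I(f_s),\qquad e^*(s')-e^*(s)=\mathbb E\|g_s-g_{s'}\circ\Phi_{s,s'}\|^2\ge\mathbb E\mathcal D_I(g_s).$$

By the Proposition and (6.1), crossing a regular interval of level $n$ multiplies either energy by at most $1-c$ and adds at most $Cr_n^{-d}$. Here $e^*$ is followed backward in time. Apply this on the $N$ intervals (2.3), with $N$ large. For every $\vartheta>0$ and every regular $[s,s')$ of level $n\ge n_0$, we obtain
$$e(s')\le\vartheta e(s)+C_\vartheta r_n^{-d},\qquad e^*(s)\le\vartheta e^*(s')+C_\vartheta r_n^{-d}.\tag{6.2}$$
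When $\mu=0$, this requires $t_n\ge C_\vartheta\tau_J$.

By Lemma 1(b), $[t_{n+1},t_n)$ contains a regular interval of level $n+1+b$. Taking $\vartheta=2^{-1-d/\beta}$ gives
$$r_n^d\,e(t_n)\le\tfrac12r_{n+1}^d\,e(t_{n+1})+C.\tag{6.3}$$

### Proof of Theorem 1

Lemma 2 gives the upper bound. With Chebyshev's inequality, it also gives $\mathbb P(R_t\ge cR_0)\ge1/2$ when $R_0\ge Ct^{1/\beta}$. It remains to prove $\mathbb P(R_t\ge ct^{1/\beta})\ge c$.

Let $C_2$ be a large constant. If $t\le C_2\tau_J$, Lemma 1(a) shows that the full flow is bi-Lipschitz up to time $t$, with a constant depending on $C_2$. So $R_t\ge cR_0\ge c\ell_J\ge ct^{1/\beta}$.

Now let $C_2\tau_J\le t\le1$. Then $J$ is large, so Lemma 6 applies at $s=0$. By translation invariance we may take $x_0$ uniform and $x_0'=x_0+z_0$. Put $s_0=2d\tau_J$.

Average the measures of Lemma 6(b) over $x_0$. They can be chosen measurably, by truncating the density of the absolutely continuous part. Given the scales $j<J$, the law of the pair at time $s_0$ then dominates a density $f$ with
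$$\mathbb E\int f\ge c_1>0,\qquad f\le C\ell_J^{-d}.$$
The second bound holds because the flow of $u_{<J}$ preserves volume, so only a set of $x_0$ of volume $C\ell_J^d$ contributes at a given point.

Start a forward family from $f_{s_0}=\mathbb E[f\mid\mathcal G_{s_0}]$. Then $f_t$ is dominated by the conditional law of $(x_t,x_t')$ given $\mathcal G_t$. The first marginal of that law is Lebesgue measure, so the marginal condition holds. Also $e(s_0)\le C\ell_J^{-d}$.

Iterating (6.3) and using monotonicity gives $e(t)\le Ct^{-d/\beta}$. By Cauchy–Schwarz, for $\lambda>0$,
$$\mathbb P(R_t\ge\lambda t^{1/\beta})\ge\mathbb E\int f_t-\big(e(t)\,C\lambda^dt^{d/\beta}\big)^{1/2}\ge c_1-C\lambda^{d/2}.$$
Choose $\lambda$ small. ∎

### Proof of Theorem 2

First let $J<\infty$. For a fixed field, let $p_T(y,x)$ be the transition density of one particle. It is continuous, doubly stochastic, and bounded by a deterministic constant depending on $J,\mu,T$. By translation invariance, the separation started at $z_0$ has the continuous density
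$$q_T(z_0,z)=\mathbb E\iint p_T(y,x)\,p_T(y+z_0,x+z)\,dx\,dy.$$

Let $h,h'$ be bounded probability densities on $\mathbb T^d$. Take the forward family with $f_0=h(y'-y)$ and the backward family with $g=h'(y'-y)$. For every $t\le T$,
$$\iint h(z_0)\,(q_T(z_0,z)-1)\,h'(z)\,dz_0\,dz=\mathbb E\langle f_t-1,\ g_t-1\rangle.\tag{6.4}$$

*The forward energy.* Inequality (6.3) now holds for all $n\ge n_0$, and $e$ is bounded. Hence $e(t_n)\le Cr_n^{-d}$, with $C$ independent of $h$.

*The backward energy.* Let $n\ge n_0$ and $2t_n\le T$. Define
$$s_0=t_n,\qquad m_k=n+b+k(b+1),\qquad s_{k+1}=s_k+t_{m_k+1}.$$
By Lemma 1(b) and induction, each $[s_k,s_k+t_{m_k})$ is regular. So is its first half $[s_k,s_{k+1})$, and all these intervals lie in $[t_n,2t_n]$. With $\vartheta$ small, (6.2) gives
$$r_{m_k}^d\,e^*(s_k)\le\tfrac12r_{m_{k+1}}^d\,e^*(s_{k+1})+C.$$
Hence $e^*(t_n)\le Cr_n^{-d}$, with $C$ independent of $h'$. The same argument bounds $e^*(k\tau_{j_0}+t_{n_0})$ by a constant whenever $k\tau_{j_0}+2t_{n_0}\le T$.

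*Large times.* We have $[f_t]_{r_{n_0}}^2\ge c\|f_t-1\|^2$. Apply the Proposition on each interval $[k\tau_{j_0},k\tau_{j_0}+t_{n_0})$. This gives $\mathbb E\|f_t-1\|^2=e(t)-1\le Ce^{-ct}$ for $t\ge t_{n_0}$.

Now apply Cauchy–Schwarz in (6.4). For small $T$, take $t=t_n\asymp T$. Otherwise take $t=k\tau_{j_0}+t_{n_0}$ with $k$ as large as allowed. Since $h$ and $h'$ are arbitrary,
$$\sup_{z_0,z}|q_T(z_0,z)-1|\le CT^{-d/\beta}e^{-cT}.\tag{6.5}$$

**Part (a).** The density bound is (6.5). It gives $\mathbb P(R_t\le\lambda t^{1/\beta})\le C\lambda^d$ for $t\le1$. The rest follows from Lemma 2, since $\mu t\le t^{2/\beta}$ in the stated range.

**Part (b).** The operator $S_t$ has kernel $p_t-1$. So $\mathbb E\|S_t\|_{\rm HS}^2=q_t(0,0)-1$.

**Part (c).** Put $r=t^{1/\beta}$ and $\widetilde q=q_t(\cdot,0)$. Translation invariance gives $\mathbb E\|\theta(t)\|^2=\iint\theta_0(y)\theta_0(y+z)\widetilde q(z)\,dy\,dz$. So the mean dissipation is
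$$\sum_k|\widehat\theta_0(k)|^2\,m(k),\qquad m(k)=\int(1-\cos2\pi k\cdot z)\,\widetilde q(z)\,dz.$$
This is the fluctuation–dissipation relation of [DE].

The function $\widetilde q$ is the law of $y'-y$, where $x$ is uniform and, given $x$ and the field, $y$ and $y'$ are independent with density $p_t(\cdot,x)$. Both $(y,x)$ and $(y',x)$ are distributed as the endpoints of a trajectory. Lemma 2 therefore gives $\int|z|^2\widetilde q\le Cr^2$. This proves $m(k)\le C\min(1,|k|^2r^2)$.

It also puts half the mass of $\widetilde q$ in a ball $B(0,Cr)$. In that ball, the set where $\operatorname{dist}(k\cdot z,\mathbb Z)\le\epsilon\min(1,|k|r)$ has volume at most $C\epsilon r^d$, for $k\ne0$. Since $\widetilde q\le Cr^{-d}$ by (6.5), this set has mass at most $1/4$ for a small fixed $\epsilon$. The lower bound on $m(k)$ follows.

**The case $J=\infty$.** By the proof of (2.1), $\sum_ju_j$ converges almost surely in $L^2([0,T]\times\mathbb T^d)$ for every $T$. For bounded $\theta_0$, the energy estimate and the maximum principle give, for two truncations,
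$$\sup_{t\le T}\|\theta^J-\theta^{J'}\|^2+\mu\int_0^T\|\nabla(\theta^J-\theta^{J'})\|^2\le\frac2\mu\|\theta_0\|_\infty^2\int_0^T\|u^J-u^{J'}\|^2.$$
By density, $\theta^J$ converges in $C_tL^2\cap L^2_tH^1$ for every $\theta_0\in L^2$. The limit solves the equation and satisfies the energy identity. This defines $S_t$; for bounded $u$ it is the usual energy solution. Part (b) passes to the limit by Fatou's lemma, and (c) by dominated convergence.

**Part (d).** By (b), for a small $c>0$ the variables $Z_\mu=\sum_{m\ge1}e^{2cm}\|S_m^\mu\|_{\rm HS}^2$ have uniformly bounded expectations. By Fatou's lemma, $\liminf_{k\to\infty}Z_{1/k}<\infty$ almost surely. Pass to a subsequence along which $Z_{1/k}$ is bounded. The claim follows because the Hilbert–Schmidt norm dominates the operator norm and $\|S_t\theta_0\|$ is nonincreasing in $t$. ∎

## 7. Proof of Theorem 3

Let $\kappa\le\min(\kappa_*,1/e)$. In this section the constants do not depend on $\kappa$. Fix a final time $T>0$, and lift the particles to $\mathbb R^d$, with $z_t=x_t'-x_t$ and $|z_0|=R_0$. Put
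$$\ell=(\kappa T)^{1/\beta},\qquad\lambda_j=\ell_j^{-\beta},\qquad\gamma_j=\min(\lambda_j,\ell_j^\alpha/\ell),\qquad N_j=1+\log_+(\ell/\ell_j).$$

Let $h_j(t)$ be the time until the current scale-$j$ window ends, or until $T$ if that comes first. Then $h_j\le\bar h_j:=\min(\tau_j,T)$, and $\bar h_j\lambda_j\le\kappa$. Geometric summation, together with $T\lambda_k/\kappa=\kappa^{-2}(\ell/\ell_k)^\beta$, gives
$$\sum_jN_j^2\gamma_j\le C\ell^{-\beta},\qquad\Theta_k:=\sum_{j\le k}\bar h_j\lambda_j\le C\kappa|\log\kappa|\,N_k.\tag{7.1}$$

Write $G=O_j(A)$ if $|G|\le CA\ell_j^\alpha$ and $|\nabla G|\le CA\lambda_j$. Such a field satisfies
$$|G(x_t')-G(x_t)|\le CA\,\gamma_j\,(|z_t|+\ell).\tag{7.2}$$

**The corrected position.** For $j>i$ let $F_{ji}=(u_j\cdot\nabla)u_i$. By [FM, Lemma 2.2], $|\nabla^qF_{ji}|\le C\lambda_i\ell_j^{\alpha-q}$ for $q\le2$. Define
$$G_j=h_j\Big(u_j+\sum_{i<j}h_iF_{ji}\Big),\qquad X_t=x_t+\sum_jG_j(x_t,t),\qquad Z_t=X_t'-X_t.$$
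We have $G_j=O_j(\bar h_jN_j)$. So the increment of $G_j$ between the particles is at most $m_j(|z_t|+\ell)$, where $m_j=C\bar h_jN_j\gamma_j$.

By (7.1), the scales with $\ell_j\ge\ell$ contribute at most $C\kappa|\log\kappa|$ to $\sum_jm_j$. The other scales contribute at most $C\kappa$. For small $\kappa$ the sum is at most $1/2$. Then
$$V_t:=|Z_t|^2+\ell^2\asymp(|z_t|+\ell)^2.$$

**Between renewals.** Let $D_j=\partial_t+u_{\le j}\cdot\nabla$. Since $\dot h_j=-1$, the terms $u_j$ and $h_iF_{ji}$ cancel in $\dot X$, leaving
$$\dot X=\sum_jh_jD_ju_j-\sum_{j>i}h_jF_{ji}+\sum_{j>i}h_jh_i\Big(D_jF_{ji}+\sum_{k>j}u_k\cdot\nabla F_{ji}\Big).$$

On a scale-$j$ wavelet with center $P$, the operator $D_j$ acts as $(u_{\le j}(x)-u_{<j}(P))\cdot\nabla$. On the support of the wavelet, this velocity difference is $O_j(1)$. Hence $D_j\nabla^qu_j=O_j(\lambda_j\ell_j^{-q})$ for $q=0,1$.

Use the product rule and the identity $D_j\nabla u_i=D_i\nabla u_i+(u_{\le j}-u_{\le i})\cdot\nabla\nabla u_i$. They give $D_jF_{ji}=O_j(\lambda_j\lambda_i)$. Also $u_k\cdot\nabla F_{ji}=O_k(\lambda_j\lambda_i)$ for $k>j$. Altogether,
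$$\dot X=\sum_kO_k(\kappa+\Theta_k^2)=\sum_kO_k(\kappa N_k^2).$$
By (7.1) and (7.2), $|\dot Z|\le C\kappa\ell^{-\beta}(|z|+\ell)=C(|z|+\ell)/T$. Thus $\dot V\le CV/T$.

**At renewals.** Let $s\in[0,T)$ be a renewal time, with the convention $Z_{0-}=z_0$. If scale $j$ is not renewed, no coarser scale is, and $G_j$ is continuous at $s$. If it is renewed, then $G_j(s-)=0$. In that case $G_j(s)$ is linear in the fresh coefficients of scale $j$ and does not depend on the fresh data of finer scales.

Given the past, the contributions of the renewed scales to the jump of $Z$ are therefore centered and orthogonal. Hence
$$\mathbb EV_s\le\Big(1+C\sum_{j\text{ renewed at }s}m_j^2\Big)\mathbb EV_{s-}.$$
Scale $j$ is renewed at most $2T/\bar h_j$ times in $[0,T)$, and
$$\sum_j\frac{T}{\bar h_j}m_j^2\le CT\sum_j(\bar h_j\lambda_j)N_j^2\gamma_j\le C\kappa T\ell^{-\beta}=C.$$
Together with $\dot V\le CV/T$, this gives $\mathbb EV_{T-}\le C(R_0^2+\ell^2)$. Every $h_j$ vanishes at $T-$, so $Z_{T-}=z_T$. Therefore $\mathbb ER_T^2\le C\big(R_0^2+(\kappa T)^{2/\beta}\big)$. ∎

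## References

[AV] S. Armstrong and V. Vicol, *Anomalous diffusion by fractal homogenization*, Ann. PDE 11 (2025).

[BCG] A. Blumenthal, M. Coti Zelati and R. S. Gvalani, *Exponential mixing for random dynamical systems and an example of Pierrehumbert*, arXiv:2204.13651.

[DE] T. D. Drivas and G. L. Eyink, *A Lagrangian fluctuation–dissipation relation for scalar turbulence. Part I*, J. Fluid Mech. 829 (2017).

[DGP] T. D. Drivas, L. Galeati and U. Pappalettera, *Anomalous dissipation and regularization in isotropic Gaussian turbulence*, arXiv:2509.10211.

[DL] C. De Lellis, *An Obukhov–Corrsin–Yaglom law for a kinematic model of turbulence*, arXiv:2611.07076.

[FM] C. Fefferman and S. Mayboroda, *Richardson dispersion and anomalous dissipation for the random velocity model with controlled sweeping*, arXiv preprint, November 2026.

[HR] E. Hess-Childs and K. Rowan, *Turbulent and intermittent phenomena in a universal total anomalous dissipator*, preprint, 2025.

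[J+] R. Jimenez, S. Mayboroda, C. De Lellis, D. N. Spergel and M. Engelstein, *Eddies that ride the flow: a model of turbulence with Richardson dispersion and anomalous dissipation*, arXiv:2611.07121.

[Na] J. Nash, *Continuity of solutions of parabolic and elliptic equations*, Amer. J. Math. 80 (1958), 931–954.

[Ro] K. Rowan, *On anomalous diffusion in the Kraichnan model and correlated-in-time variants*, arXiv:2311.12147.
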